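\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{(\alph{subsection})}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremL}{Theorem L}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{^{\rm I}}
\newcommand{\II}{^{\rm II}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Residues, resultants and the Lam\'e covering map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maier's Theorem~L expresses the covering map of the Hermite--Krichever
Ansatz, for the Lam\'e equation of any integer degree~$\ell$, through three
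kinds of spectral polynomial. A short elementary proof is given. The two
compatibility conditions of the Ansatz are written as residues, taken
against the Frobenius solution at the singular point. A single limit
computation shows that eliminating either unknown between them leaves an
equation of the first degree, in $\wp(\alpha)$ or in~$\kappa^2$. The
coefficients of these two equations factor into the spectral polynomials.
No finite-band theory is needed, and neither multiple roots nor singular
spectral curves require separate treatment. The degree $\ell(\ell+1)/2$ of
the covering, an input to the original proof, is obtained as a corollary.

\medskip\noindent
\textbf{Keywords:} Lam\'e equation, Hermite--Krichever Ansatz, spectral
polynomial, resultant, hyperelliptic reduction
\end{abstract}

\section{Introduction}

\subsection{Background}

In Weierstrassian form, the Lam\'e equation of integer degree $\ell\ge1$ is
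\begin{equation}
\label{eq:lame}
\cD\Psi:=\Psi''-\bigl[\ell(\ell+1)\wp(u;g_2,g_3)+B\bigr]\Psi=0,
\qquad g_2^3-27g_3^2\ne0 .
\end{equation}
When $\ell=1$ it is solved by a quotient $\Phi$ of sigma functions, which
depends on a point $(x_0,y_0)=(\wp(\alpha),\wp'(\alpha))$ of the elliptic
curve. For larger~$\ell$, Hermite (1885) and Halphen (1888, chapter~XII)
sought solutions built from $\Phi$, its derivatives and a
factor~$e^{\kappa u}$. Krichever (1980) used solutions of the same kind in
soliton theory, and the method is now named the Hermite--Krichever Ansatz.
It leads to two algebraic compatibility conditions on $B$, $(x_0,y_0)$
and~$\kappa$. Their solutions form a hyperelliptic curve, which covers the
elliptic one. For $\ell\le5$ the covering was computed case by case (see
Eilbeck \& Enol'skii 1994).

A formula for all~$\ell$ is the main result, Theorem~L, of Maier (2008). It
gives $x_0,y_0,\kappa$ in terms of the ordinary, twisted and theta-twisted
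Lam\'e spectral polynomials. Maier's proof compares zeros and poles. It
draws on finite-band theory for the parametrization of solutions by the
spectral curve and for the degree of the covering, and it uses the
behaviour of the covering as $B\to\infty$. It also needs the orders of the
zeros and poles to equal the multiplicities of the roots of certain
resultants, a point on which it is brief.

Several of these ingredients have been proved separately. Takemura (2005),
working with the more general Heun equation, derived the rationality
of~$x_0$ from product solutions and its asymptotics from hyperelliptic
integrals. He obtained results supporting Maier's formulas, which at the
time were stated as a conjecture. Lin \& Wang (2017) identified the
covering with the map that adds the zeros of a solution, and computed its
degree by the theorem of the cube. The degree formula was extended by Chen,
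Kuo \& Lin (2019) and by Chou, Wang \& Wu (2026).

\subsection{Overview of results}

The proof given here uses none of those results. Write the compatibility
conditions as $U=V=0$. Let $R$ be obtained from them by
eliminating~$\kappa$, and $S$ by eliminating~$(x_0,y_0)$. The central fact
is that, with nonzero numerical constants $c_0,c_1$,
\begin{equation}
\label{eq:linear}
R=c_0D\,(x_0-e_\gamma)+R|_{x_0=e_\gamma},\qquad
S=c_1D\,\kappa^2+S|_{\kappa=0}.
\end{equation}
Each of $D$, $R|_{x_0=e_\gamma}$ and $S|_{\kappa=0}$ is the resultant of an
even function and an odd one. For that reason alone, each is a product of
ordinary spectral polynomials and the square of a twisted or theta-twisted
one. Solving $R=0$ and $S=0$ then gives Theorem~L. Because the argument
consists of identities between resultants, no orders of vanishing have to
be compared. Beyond standard facts about elliptic functions and the method
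of Frobenius, it uses only the theorems of Liouville and Hurwitz.

The two conditions, and the idea of eliminating between them, go back to
Hermite and Halphen. The spectral polynomials and the theorem are Maier's.
What is offered as new is the derivation of the theorem
from~\eqref{eq:linear}, by way of residue formulas for Maier's recurrence
coefficients.

The residue formulas occupy \S\,\ref{sec:residues}. In
\S\,\ref{sec:resultants} the spectral polynomials are defined and
\eqref{eq:linear} is proved. Theorem~L is stated and deduced
in~\S\,\ref{sec:covering}.

\section{The compatibility conditions}
\label{sec:residues}

\subsection{Hermite--Krichever solutions}

Put $N:=\ell(\ell+1)/2$ and $(x,y):=(\wp(u),\wp'(u))$, so that
$y^2=f(x):=4x^3-g_2x-g_3=4\prod_{\gamma=1}^3(x-e_\gamma)$. For $\alpha$
outside the period lattice, let $(x_0,y_0):=(\wp(\alpha),\wp'(\alpha))$ and
\[
\Phi(u):=\frac{\sigma(\alpha-u)}{\sigma(\alpha)\sigma(u)}\,e^{\zeta(\alpha)u}
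=u^{-1}-\tfrac12x_0u+\tfrac16y_0u^2+\cdots .
\]
Translation by a period multiplies $\Phi$ by a constant. Modulo periods,
$\Phi$ has one simple pole, at~$0$, and one simple zero, at~$\alpha$. The
addition theorems (Whittaker \& Watson 1927, chapter~XX) give
\begin{equation}
\label{eq:Phi}
\frac{\Phi'}{\Phi}=\frac12\,\frac{y+y_0}{x-x_0},\qquad
\Phi(u)\Phi(-u)=x_0-x,\qquad
\Phi''=(2x+x_0)\Phi .
\end{equation}

\begin{definition}
An Hermite--Krichever solution with \emph{data} $(x_0,y_0,\kappa)$ is a
nonzero solution of~\eqref{eq:lame} of the form
$[\mathcal A(x)\Phi+2\mathcal B(x)\Phi']\,e^{\kappa u}$, with polynomials
$\mathcal A,\mathcal B$.
\end{definition}

\begin{proposition}
\label{prop:two}
For each $B$, at most two triples occur as data.
\end{proposition}

\begin{proof}
Such a solution has the Floquet multipliers of $e^{\kappa u}\Phi$. If two
functions $e^{\kappa u}\Phi$ have the same multipliers, their quotient is
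elliptic with at most one simple pole. It is therefore constant, and the
two triples coincide. Since solutions with distinct multipliers are
linearly independent, there are at most two triples.
\end{proof}

\subsection{Residue formulas}

Equation~\eqref{eq:lame} is even in~$u$, and its exponents $-\ell,\ell+1$
at the origin differ by an odd integer. So it has a unique local solution
\[
w=u^{-\ell}(1+w_1u^2+w_2u^4+\cdots),
\]
and every local solution equals $cw+O(u^{\ell+1})$ for some constant~$c$.
For a Laurent series $F$ let $\br{F}:=\res_{u=0}wF$. Since
$w\,\cD F=(wF'-w'F)'$,
\begin{equation}
\label{eq:green}
\br{\cD F}=0 .
\end{equation}
The whole proof concerns the four residues
\begin{equation}
\label{eq:UV}
U:=\br{e^{\kappa u}\Phi},\qquad V:=\br{e^{\kappa u}\Phi'},\qquad
U\I:=\br{e^{\kappa u}},\qquad V\I:=\br{e^{\kappa u}\wp'} .
\end{equation}

To connect them with Maier's recurrences, note that each of the families
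$\{x^j\Phi,\,2x^j\Phi'\}_{j\in\mathbb Z}$ and
$\{x^j,\,x^jy\}_{j\in\mathbb Z}$ has exactly one member of each order at
$u=0$. Hence there are unique formal expansions, in descending powers
of~$x$,
\begin{equation}
\label{eq:expand}
e^{-\kappa u}w=\sum_j x^j\,(a_j\Phi+2b_j\Phi')=\sum_j x^j\,(c_j+d_jy).
\end{equation}
The recurrences of Maier (2008, \S\S\,3 and~4) result from substituting
such expansions into~\eqref{eq:lame}. Solved downward from the term of
order~$-\ell$, they determine all terms of order at most~$\ell$. These
terms therefore agree with those of~\eqref{eq:expand}, up to a numerical
normalization. This applies to $b_{-1},a_{-1}$, whose terms have orders
$0,1$. If $\ell\ge2$ it also applies to $d_{-1},c_{-1}$, whose terms have
orders $-1,2$. Maier's Type~II coefficients are the $a_j,b_j$ at
$(x_0,y_0)=(e_\gamma,0)$, where $\Phi=\sqrt{x-e_\gamma}$. His
theta-twisted coefficients are the $a_j,b_j$ at $\kappa=0$.

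\begin{proposition}
\label{prop:residue}
\mbox{}
\begin{enumerate}
\item $U,V,U\I,V\I$ are nonzero numerical multiples of
$b_{-1},a_{-1},d_{-1},c_{-1}$, respectively.
\item An Hermite--Krichever solution with data $(x_0,y_0,\kappa)$ exists if
and only if $U=V=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Replace $u$ by $-u$ in~\eqref{eq:UV}. Up to sign, the four quantities
become the residues of $e^{-\kappa u}w$ multiplied by $\Phi(-u)$,
$\Phi'(-u)$, $1$ and~$y$. Now insert~\eqref{eq:expand}. The products
$\Phi(u)\Phi(-u)$ and $\Phi'(u)\Phi'(-u)$ are even, and by~\eqref{eq:Phi},
\[
2\Phi'(u)\Phi(-u)=-y-y_0,\qquad 2\Phi(u)\Phi'(-u)=y-y_0 .
\]
Even functions have no residue, while $\res_{u=0}x^jy$ equals $-2$ if
$j=-1$ and vanishes otherwise. So the four residues are $2b_{-1}$,
$-a_{-1}$, $-2d_{-1}$ and $-2c_{-1}$.

(2) An Hermite--Krichever solution has a pole at~$0$, so after scaling it
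equals $w+O(u^{\ell+1})$. Its expansion has no terms with $j<0$, whence
$a_{-1}=b_{-1}=0$. Conversely, suppose that $a_{-1}=b_{-1}=0$. Let $\Psi$
be $e^{\kappa u}$ times the part with $j\ge0$ of the first sum
in~\eqref{eq:expand}. Then $\Psi=w+O(u^2)$, so $\cD\Psi$ is holomorphic
at~$0$. The elliptic function $\cD\Psi/(e^{\kappa u}\Phi)$ thus vanishes
at~$0$ and has at most one simple pole. It must be zero.
\end{proof}

From here until Theorem~L it is assumed that $\ell\ge2$.

\subsection{Weights and the rational limit}

Give $\kappa$ weight~$1$, give $B,x_0,e_\gamma$ weight~$2$, and give
$y_0,g_2,g_3$ weights $3,4,6$. The Laurent coefficients of $\wp$, $w$
and~$\Phi$ are homogeneous polynomials in these variables (for $\Phi$, by
the first equation in~\eqref{eq:Phi}). So $U,V,U\I,V\I$ are homogeneous of
weights $\ell,\ \ell+1,\ \ell-1,\ \ell+2$. As polynomials in~$\kappa$ they
have these same degrees, with numerical leading coefficients. Only $\kappa$
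and $y_0$ have odd weight, so each of the four is even or odd under
$(y_0,\kappa)\mapsto(-y_0,-\kappa)$, according to its weight.

These polynomials can be evaluated at $g_2=g_3=0$. There $\wp=u^{-2}$, the
points of the cubic are $(x_0,y_0)=(s^2,-2s^3)$ with $s\in\mathbb C$, and
$\Phi=(u^{-1}-s)e^{su}$. Put $k:=\kappa+s$ and
$e^{ku}w=\sum_{j\le\ell}p_ju^{-j}$. Then
\begin{equation}
\label{eq:rational}
U=p_0-sp_1,\qquad V=sU-p_{-1}.
\end{equation}
If $B=0$ as well, then $w=u^{-\ell}$, and $U,V$ reduce to
\begin{equation}
\label{eq:top}
U_0(k,s)=\frac{k^{\ell-1}(k-\ell s)}{\ell!},\qquad
V_0(k,s)=sU_0(k,s)-\frac{k^{\ell+1}}{(\ell+1)!}.
\end{equation}
At $\kappa=0$ these equal $(1-\ell)s^\ell/\ell!$ and
$-\ell^2s^{\ell+1}/(\ell+1)!$. It follows that on any elliptic curve, and
for any $B$ and~$\kappa$, the elliptic functions $\alpha\mapsto U$ and
$\alpha\mapsto V$ have poles at~$0$ of exact orders $\ell$ and $\ell+1$,
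with numerical leading coefficients. They have no other poles.

\begin{proposition}
\label{prop:rational}
If $g_2=g_3=0$ and $B=1$, then $U=V=0$ exactly when $k=\pm1$ and $s=k/N$,
that is, when
$(x_0,y_0,\kappa)=\bigl(N^{-2},\,\mp2N^{-3},\,\pm(1-N^{-1})\bigr)$.
\end{proposition}

\begin{proof}
The equation $w''=(2Nu^{-2}+1)w$ gives
\[
[2N-j(j+1)]\,p_j=2k(j+1)\,p_{j+1}+(k^2-1)\,p_{j+2}.
\]
If $p_0=p_1=0$, this forces $p_2=p_3=\cdots=0$, whether or not $k^2=1$,
contradicting $p_\ell=1$. By~\eqref{eq:rational}, $U=V=0$ means that
$p_0=sp_1$ and $p_{-1}=0$, so it implies $p_1\ne0$. The cases $j=-1$ and
$j=0$ of the recurrence then give $k^2=1$ and $s=k/N$. The same two cases
give the converse.
\end{proof}

\section{Spectral polynomials and resultants}
\label{sec:resultants}

\subsection{Ordinary, twisted and theta-twisted spectral polynomials}

Consider the three pairs
\[
\text{(I)}\ \ (U\I,V\I),\qquad
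\text{(II)}\ \ (U,V)|_{(x_0,y_0)=(e_\gamma,0)},\qquad
(\theta)\ \ (U,V)|_{\kappa=0}.
\]
Each has one member of even weight and one of odd weight. In cases (I)
and~(II) these can be written $G(\kappa^2)$ and $\kappa H(\kappa^2)$. In
case~$(\theta)$ they can be written $G(x_0)$ and $y_0H(x_0)$, using
$y_0^2=f(x_0)$. By \S\,\ref{sec:residues}(c), the polynomials $G,H$ always
have nonzero numerical leading coefficients. Let $\Res(G,H)$ be their
resultant.

\begin{definition}
The ordinary spectral polynomials $L\I$ and $L\II_\gamma$ are $G(0)$, in
cases (I) and~(II). The twisted polynomials $Lt\I$ and $Lt\II_\gamma$, and
the theta-twisted polynomial $L\theta$, are $\Res(G,H)$, in cases (I), (II)
and~$(\theta)$. Each is scaled to be monic in~$B$. For $\ell=1$, by
convention, $L\II_\gamma:=B-e_\gamma$ and the others equal~$1$. The
spectral curve $\Gamma_\ell$ is
\[
\nu^2=\mathsf L(B):=L\I\prod_{\gamma=1}^3L\II_\gamma .
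\]
\end{definition}

By proposition~\ref{prop:residue}(1), these are the polynomials of Maier
(2008, \S\,3). He removes the factor $\kappa$ or~$y_0$ from one of the two
coefficients of~$x^{-1}$, and then eliminates. As in his tables and degree
formulas, each pair $\pm\kappa$ or $\pm y_0$ is counted once; a resultant
with respect to $\kappa$, rather than~$\kappa^2$, would give the square.

All five polynomials are homogeneous. It will be shown
in~\S\,\ref{sec:covering} that each has \emph{full degree} in~$B$, meaning
half its weight, so the scaling is by a numerical factor. Until then they
may be left unscaled. The symbol $\propto$ denotes equality up to a nonzero
numerical factor.

Now define three products, with zeros counted by multiplicity:
\[
D:=\prod_{\kappa:\;U\I=0}V\I,\qquad
R:=\prod_{\kappa:\;U=0}V,\qquad
S:=\prod_{\alpha:\;U=0}V .
\]
In $R$ the point $\alpha$ is held fixed. In $S$ it is $\kappa$ that is held
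fixed, and $\alpha$ runs over the zeros of~$U$ modulo periods. Both
products have $\ell$ factors. Being a resultant in~$\kappa$, the product
$D$ is a polynomial in $B,g_2,g_3$, of weight $(\ell-1)(\ell+2)=2N-2$.
Likewise $R$ is a polynomial of weight~$2N$. As this weight is even, $y_0$
enters $R$ only through~$y_0^2$, so $R$ is a polynomial in $B,x_0,g_2,g_3$.

\begin{proposition}
\label{prop:factor}
One has
\[
D\propto L\I\,(Lt\I)^2,\qquad
R|_{x_0=e_\gamma}\propto L\II_\gamma\,(Lt\II_\gamma)^2,\qquad
S|_{\kappa=0}\propto(L\theta)^2\prod_{\gamma=1}^3L\II_\gamma .
\]
\end{proposition}

\begin{proof}
Let $r$ run over the roots of~$G$, and $r'$ over those of~$H$. The product
of $\kappa H(\kappa^2)$ over the zeros of $G(\kappa^2)$ is
$\prod_r[-rH(r)^2]$. The product of $G(\kappa^2)$ over the zeros of
$\kappa H(\kappa^2)$ is $G(0)\prod_{r'}G(r')^2$. Both are
$\propto G(0)\Res(G,H)^2$, which proves the first two formulas.

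In case $(\theta)$ the corresponding products are
$\prod_r[-f(r)H(r)^2]$ and $\prod_\gamma G(e_\gamma)\prod_{r'}G(r')^2$.
Both are $\propto\Res(G,H)^2\prod_\gamma G(e_\gamma)$. Finally,
$G(e_\gamma)$ is the even-weight member of $(U,V)$ at
$(x_0,y_0,\kappa)=(e_\gamma,0,0)$, which is~$L\II_\gamma$.
\end{proof}

\subsection{The two eliminations}

\begin{proposition}
\label{prop:key}
The identities~\eqref{eq:linear} hold, with
\[
c_\varepsilon=-\Bigl(\frac{N-1}{2N}\Bigr)^{\ell-1}
\frac{\tau_\varepsilon^{\,\ell+1}}{(\ell+1)!}\ne0,\qquad
\tau_\varepsilon:=\frac{\ell}{1-\ell\varepsilon},\qquad\varepsilon=0,1 .
\]
\end{proposition}

\begin{proof}
Fix $B,g_2,g_3$. The product $R$ is a polynomial in~$x_0$. The product $S$
is entire in~$\kappa$, since the zeros of~$U$ stay away from $\alpha=0$
while $\kappa$ is bounded. It is also even, since
$(\alpha,\kappa)\mapsto(-\alpha,-\kappa)$ preserves the zeros of~$U$ and
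multiplies each of the $\ell$ factors by $(-1)^{\ell+1}$. By Liouville's
theorem it suffices to show that
\begin{equation}
\label{eq:limits}
R/x_0\to c_0D\quad(\alpha\to0),\qquad
S/\kappa^2\to c_1D\quad(\kappa\to\infty).
\end{equation}

Let $s:=\zeta(\alpha)$ and $k:=\kappa+s$. Large values of~$s$ correspond
biholomorphically to small nonzero values of~$\alpha$, with $x_0\sim s^2$
and $y_0\sim-2s^3$. Put
\[
h(u):=\frac{\sigma(\alpha-u)}{\sigma(u)}=-1+\alpha\zeta(u)+O(\alpha^2),
\qquad
m_j:=\frac{\br{e^{ku}h^{(j)}}}{\sigma(\alpha)} .
\]
Since $\Phi=e^{su}h/\sigma(\alpha)$, one has $U=m_0$ and $V=m_1+sm_0$. As
$\alpha\to0$, locally uniformly in~$k$,
\begin{equation}
\label{eq:conv}
\sigma(\alpha)\,U\to-U\I(k),\qquad m_2\to-V\I(k),
\end{equation}
the second limit because $\zeta''=-\wp'$. The last equation
of~\eqref{eq:Phi} reads $2\wp h=h''+2sh'+(s^2-x_0)h$. Substituting this
into $\br{\cD(e^{ku}h)}=0$, which is an instance of~\eqref{eq:green}, gives
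\[
m_2+2km_1+(k^2-B)m_0=N\bigl[m_2+2sm_1+(s^2-x_0)m_0\bigr].
\]
Consequently,
\begin{equation}
\label{eq:onU}
2(k-Ns)\,V=(N-1)\,m_2\qquad\text{wherever }U=0 .
\end{equation}

The two limits in~\eqref{eq:limits} can now be taken together. Write
$s=t+\varepsilon k$. For $R$, take $\varepsilon=0$, so that
$t=\zeta(\alpha)$. For $S$, take $\varepsilon=1$, so that $t=-\kappa$. In
either case the product is formed at fixed~$t$, and the zeros of~$U$ will
be located by their values of~$k$. Let $t\to\infty$.

By~\eqref{eq:conv} and Hurwitz's theorem, there are $\ell-1$ zeros at which
$k$ tends to the roots $k_1,\dots,k_{\ell-1}$ of~$U\I$, multiplicities
included. At these zeros $s/t\to1$, so \eqref{eq:conv} and~\eqref{eq:onU}
give
\[
tV\to\frac{N-1}{2N}\,V\I(k_i),\qquad i=1,\dots,\ell-1 .
\]

To find one more zero, put $k=\tau t$. By homogeneity, $t^{-\ell}U$ and
$t^{-\ell-1}V$ tend to $U_0(\tau,1+\varepsilon\tau)$ and
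$V_0(\tau,1+\varepsilon\tau)$, locally uniformly where
$1+\varepsilon\tau\ne0$. By~\eqref{eq:top}, the first limit has a simple
zero at $\tau=\tau_\varepsilon\ne0$, and there
$1+\varepsilon\tau=(1-\ell\varepsilon)^{-1}\ne0$. So $U$ has a zero with
$k/t\to\tau_\varepsilon$, at which
\[
t^{-\ell-1}V\to-\tau_\varepsilon^{\,\ell+1}/(\ell+1)! .
\]
All $\ell$ zeros have now been found. Multiplying the $\ell$ limits gives
$t^{-2}\prod V\to c_\varepsilon D$, which is~\eqref{eq:limits}.
\end{proof}

\section{The covering map}
\label{sec:covering}

\begin{theoremL}[Maier]
Let $\ell\ge1$ and $g_2^3-27g_3^2\ne0$. If $L\I(B)\,Lt\I(B)\ne0$, then
\eqref{eq:lame} has an Hermite--Krichever solution with data
$(x_0,y_0,\kappa)$ if and only if, for some $\nu$ with
$\nu^2=\mathsf L(B)$,
\begin{align}
\label{eq:x0}
x_0&=e_\gamma+\frac4{[\ell(\ell+1)]^2}\,
\frac{L\II_\gamma\,(Lt\II_\gamma)^2}{L\I\,(Lt\I)^2},\\
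\label{eq:y0}
y_0&=\frac{16}{[\ell(\ell+1)]^3}\,
\frac{\prod_{\gamma=1}^3Lt\II_\gamma}{(L\I)^2\,(Lt\I)^3}\;\nu,\\
\label{eq:kappa}
\kappa&=-\frac{(\ell-1)(\ell+2)}{\ell(\ell+1)}\,
\frac{L\theta}{L\I\,Lt\I}\;\nu .
\end{align}
The right side of~\eqref{eq:x0} is the same for $\gamma=1,2,3$. Each root
of $L\I Lt\I$ is a pole of it, and admits no such solution. Thus
\eqref{eq:x0} and~\eqref{eq:y0} give the covering
$\pi_\ell:(B,\nu)\mapsto(x_0,y_0)$ of the elliptic curve
by~$\Gamma_\ell$, and \eqref{eq:kappa} gives the exponent of the Ansatz.
\end{theoremL}

\begin{proof}
The three prefactors equal $N^{-2}$, $2N^{-3}$ and $-(1-N^{-1})$. If
$\ell=1$, then $U=\kappa$ and $V=\frac12(B-x_0-\kappa^2)$, and the theorem
follows from proposition~\ref{prop:residue}(2). Let $\ell\ge2$. By the same
proposition, the task is to solve $U=V=0$.

\emph{The formula for $x_0$.}
The first identity in~\eqref{eq:linear} says that $R=c_0Dx_0+R|_{x_0=0}$.
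This is a polynomial identity, so it persists at $g_2=g_3=0$, $B=1$. There
it reads $R=c_0\lambda x_0+\mu$, where $\lambda$ is the coefficient of
$B^{N-1}$ in~$D$, and $\mu$ is the coefficient of $B^N$ in~$R$. By
proposition~\ref{prop:rational}, this expression vanishes exactly at
$x_0=N^{-2}$. Hence $\lambda\ne0$ and $\mu=-c_0\lambda N^{-2}$. So $D$ and
$R|_{x_0=e_\gamma}$ have full degree, and so do their factors in
proposition~\ref{prop:factor}. With those factors made monic,
\eqref{eq:linear} becomes
\begin{equation}
\label{eq:R}
R=c_0\lambda\bigl[L\I(Lt\I)^2\,(x_0-e_\gamma)
-N^{-2}L\II_\gamma(Lt\II_\gamma)^2\bigr].
\end{equation}
A point $(x_0,y_0)$ extends to a solution of $U=V=0$ if and only if $R=0$.
Thus, when $D\ne0$, solutions exist and all of them satisfy~\eqref{eq:x0},
for each~$\gamma$. When $D=0$, the product $R$ does not depend on~$x_0$,
and proposition~\ref{prop:two} forbids it to vanish identically. In that
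case there is no solution, and the numerator in~\eqref{eq:x0} is nonzero.

\emph{The formulas for $y_0^2$ and $\kappa^2$.}
Inserting \eqref{eq:x0} into $y_0^2=4\prod_\gamma(x_0-e_\gamma)$ gives the
square of~\eqref{eq:y0}. Next, take any solutions with $B\to\infty$. By
homogeneity, the triple $(x_0/B,\ y_0/B^{3/2},\ \kappa/B^{1/2})$ solves the
system with parameters $(1,\ g_2/B^2,\ g_3/B^3)$ in place of $(B,g_2,g_3)$.
It stays bounded: the first entry by~\eqref{eq:x0}, the second by the
cubic, and the third because $\ell!\,U$ is monic in~$\kappa$. Its limit
points are therefore among the two triples of
proposition~\ref{prop:rational}, so that
\begin{equation}
\label{eq:asymp}
\kappa^2\sim(1-N^{-1})^2B,\qquad
y_0\kappa\sim-2N^{-3}(1-N^{-1})\,B^2 .
\end{equation}
Every solution satisfies $S=0$, that is,
$c_1D\kappa^2=-S|_{\kappa=0}$. By~\eqref{eq:asymp}, $S|_{\kappa=0}$ has
degree~$N$, so $L\theta$ also has full degree.
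Proposition~\ref{prop:factor} and~\eqref{eq:asymp} now give
\[
\kappa^2=(1-N^{-1})^2\,
\frac{(L\theta)^2\prod_\gamma L\II_\gamma}{L\I\,(Lt\I)^2},
\]
which is the square of~\eqref{eq:kappa}.

\emph{The signs.}
The product of the right sides of \eqref{eq:y0} and~\eqref{eq:kappa} is a
rational function of~$B$, with leading coefficient $-2N^{-3}(1-N^{-1})$. It
equals $\pm y_0\kappa$, and by~\eqref{eq:asymp} the sign is $+$ for
large~$B$. So for large~$B$ the three formulas solve $U=V=0$ for one choice
of~$\nu$, and by parity for the other. Substituting them into $U$ and~$V$
yields rational functions on~$\Gamma_\ell$ that vanish for all large~$B$,
and hence identically. The formulas therefore give solutions whenever
$D\ne0$.

There are no other solutions. If $y_0\kappa=0$, the two choices of~$\nu$
exhaust the possible signs of $y_0$ and~$\kappa$. If $y_0\kappa\ne0$, they
give two distinct triples, and proposition~\ref{prop:two} applies.
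\end{proof}

The degree statements that Maier (2008) takes from finite-band theory, or
deduces from it, can now be read off.

\begin{corollary}
The covering $\pi_\ell$ has degree $\ell(\ell+1)/2$. For $\ell\ge2$, the
polynomial $\mathsf L$ has degree $2\ell+1$, and the spectral polynomials
have the following degrees in~$B$.
\[
\begin{array}{l|ccccc}
 & L\I & L\II_\gamma & Lt\I & Lt\II_\gamma & L\theta\\ \hline
\ell\text{ odd} & (\ell-1)/2 & (\ell+1)/2 & (\ell^2-1)/4 & (\ell^2-1)/4
 & (\ell+1)(\ell-3)/4\\
\ell\text{ even} & \ell/2+1 & \ell/2 & \ell^2/4-1 & \ell^2/4
 & \ell(\ell-2)/4
\end{array}
\]
\end{corollary}

\begin{proof}
The fraction in~\eqref{eq:x0} is in lowest terms, with numerator of
degree~$N$ and denominator of degree $N-1$. So $B\mapsto x_0$ has
degree~$N$, and so does~$\pi_\ell$. The first two columns are half the
weights of~$G$. The others follow from proposition~\ref{prop:factor}, whose
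left sides have degrees $N-1$, $N$ and~$N$.
\end{proof}

\begin{remark}
The sign of $\nu$ merely labels the two solutions. Maier fixes it through
the Baker--Akhiezer function, a Floquet solution with
$\Psi'/\Psi=(\frac12\mathcal F'-\nu)/\mathcal F$, where $\mathcal F(u;B)$
is monic of degree~$\ell$ in~$B$. His labelling agrees with the one above.
Indeed, for large~$B$ his function is a multiple of one of the two
Hermite--Krichever solutions, and it satisfies
$\Psi'/\Psi=-\nu B^{-\ell}+O(1)$ at fixed~$u$. The solution with data
\eqref{eq:x0}--\eqref{eq:kappa} is $e^{\kappa u}\Phi\,g$, with $g$ rational
in $x,y,B,\nu$. Expanding $g$ in powers of $B^{-1/2}$ shows that
$g'/g=O(1)$ for generic~$u$. By~\eqref{eq:Phi}, the logarithmic derivative
of this solution is therefore
$\kappa-y_0/(2x_0)+O(1)=-\nu B^{-\ell}+O(1)$, with the same sign.
\end{remark}

Three small cases illustrate the definitions. All agree with Maier's
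tables.
\begin{itemize}
\item For $\ell=2$, one has $U=\frac12(\kappa^2-x_0)-\frac16B$ and
$V=\frac13y_0-\frac16\kappa(\kappa^2+3x_0-B)$. The two eliminations give
\begin{align*}
243\,R&=9(B^2-3g_2)\,x_0-(B^3+27g_3),\\
-243\,S&=9(B^2-3g_2)\,\kappa^2-4\textstyle\prod_{\gamma}(B+3e_\gamma).
\end{align*}
Also $L\I=B^2-3g_2$, $L\II_\gamma=B+3e_\gamma$ and
$Lt\II_\gamma=B-6e_\gamma$.
\item For $\ell=3$, one has $U\I=\frac12\kappa^2-\frac1{10}B$ and
$V\I=-\frac1{60}\kappa\,[(\kappa^2-B)^2-12g_2]$. Hence $L\I=B$ and
$Lt\I=B^2-\frac{75}4g_2$.
\item For $\ell=4$ and $\kappa=0$, one has
$U=-\frac18x_0^2+\frac1{28}Bx_0+\frac1{280}B^2-\frac1{40}g_2$ and
$V=y_0(\frac1{15}x_0-\frac1{42}B)$. Hence $L\theta=B^2-\frac{196}3g_2$.
\end{itemize}

\section{Summary and final remarks}

Theorem~L has been obtained by eliminating, in turn, each unknown from two
residues. The squares in its formulas come from parity, and the prefactors
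from the potential $\ell(\ell+1)/u^2$. The common denominator $L\I(Lt\I)^2$
of $x_0$ and~$\kappa^2$ appears because the Type~I conditions are the
limits~\eqref{eq:conv} as $\alpha\to0$. The proof is the same for every
elliptic curve, including those for which $\Gamma_\ell$ is singular or two
spectral polynomials share a root. It also establishes the validity of the
Ansatz, and identifies exactly the values of~$B$ at which the Ansatz fails.

For the finite-band Heun equation the residues would have to be taken at up
to four singular points. That case has not been examined here.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\everypar{\hangindent=1.5em}

Chen, Z., Kuo, T.-J. \& Lin, C.-S. 2019 The geometry of generalized Lam\'e
equation, I. \emph{J. Math. Pures Appl.} \textbf{127}, 89--120.
(arXiv:1708.05306)

Chou, Y.-C., Wang, C.-L. \& Wu, P.-S. 2026 A theory of generalized Lam\'e
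curves. Preprint, arXiv:2604.21880.

Eilbeck, J. C. \& Enol'skii, V. Z. 1994 Elliptic Baker--Akhiezer functions
and an application to an integrable dynamical system. \emph{J. Math. Phys.}
\textbf{35}, 1192--1201.

Halphen, G.-H. 1888 \emph{Trait\'e des fonctions elliptiques et de leurs
applications}, vol.~2. Paris: Gauthier-Villars.

Hermite, C. 1885 \emph{Sur quelques applications des fonctions
elliptiques}. Paris: Gauthier-Villars.

Krichever, I. M. 1980 Elliptic solutions of the Kadomtsev--Petviashvili
equation and integrable systems of particles. \emph{Funct. Anal. Appl.}
\textbf{14}, 282--290.

Lin, C.-S. \& Wang, C.-L. 2017 Mean field equations, hyperelliptic curves
and modular forms: II. \emph{J. \'Ec. polytech. Math.} \textbf{4},
557--593. (arXiv:1502.03295)

Maier, R. S. 2008 Lam\'e polynomials, hyperelliptic reductions and Lam\'e
band structure. \emph{Phil. Trans. R. Soc. A} \textbf{366}, 1115--1153.
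(arXiv:math-ph/0309005)

Takemura, K. 2005 The Heun equation and the Calogero--Moser--Sutherland
system IV: the Hermite--Krichever Ansatz. \emph{Commun. Math. Phys.}
\textbf{258}, 367--403. (arXiv:math/0406141)

Whittaker, E. T. \& Watson, G. N. 1927 \emph{A course of modern analysis},
4th edn. Cambridge University Press.

\endgroup

\end{document}
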